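# Eigenstate entanglement of Fermi gases: The crossover at arbitrary subsystem fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Barthel argued that the entanglement entropy of typical energy eigenstates follows a thermal crossover function, provided that the subsystem is negligible compared to the system. For lattice Fermi gases in $d\geq2$ dimensions, we prove a crossover theorem without this restriction. All but an exponentially small fraction of the low-energy occupation-number eigenstates obey $S-S_{\rm gs}\simeq\ell^{d-1}F(\ell/\beta,\ell/L)$, where $\ell$ and $L$ are the linear sizes of subsystem and system and $\beta^{-1}$ is the temperature associated with the energy. We construct the universal function $F$ for general subsystem shapes. At $\ell/L=0$, it reduces to the conjectured chord-length formula. Throughout the crossover and volume-law regimes, the thermal prediction is correct if and only if $\ell/L\to0$. The leading deviations are determined exactly. At fixed $\ell/\beta$, they are linear in the subsystem fraction $\phi$, whereas the volume-law coefficient is reduced by the factor $1-\frac{3}{\pi^2}\phi\ln\frac1\phi+\mathcal O(\phi)$ for every shape.

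## I. Introduction

The entanglement entropy $S$ of a subsystem $\mathcal A$ is one of the clearest ways to tell ground states of many-body systems from their excited states. Let $\mathcal A$ have linear size $\ell$ in a $d$-dimensional system of linear size $L$. Ground states with a Fermi surface have $S_{\rm gs}\propto\ell^{d-1}\ln\ell$ [1–3], while typical eigenstates at finite energy density have $S\propto\ell^d$ [4,5]. Miao and Barthel [6] used the eigenstate thermalization hypothesis (ETH) to connect these laws. For $L\to\infty$ at fixed $\mathcal A$, they identified $S$ with the subsystem entropy $S_{\rm gc}$ of the grand-canonical ensemble (GCE) at the matching inverse temperature $\beta$. They also conjectured a formula for its dependence on $\ell/\beta$ and supported it numerically. Bosons and spin chains were treated in Refs. [7,8].

The thermal side of this picture has a longer history. In 1d, it follows from conformal field theory (CFT) [9]. For $d>1$, crossover functions were proposed by decomposing the Fermi surface into chiral modes [10,11]. Trace formulas give rigorous results at fixed temperature and, jointly in $\ell$ and $\beta$, to logarithmic accuracy [12–14]. The crossover itself is of order $\ell^{d-1}$ and lies within their error terms. For the particle-number variance in a ball, the thermal scaling function was computed recently [15].

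Less is known about actual eigenstates when $\ell$ grows with $L$. Lai and Yang [5] argued by coarse graining that $\ell/L\to0$ suffices for thermal behavior at finite energy density. At infinite temperature, trace-norm thermalization in chains has been proved for $\ell=o(\sqrt L)$ [16]. For finite $\ell/L$, deviations from the thermal entropy were seen numerically [4] and established by bounds on the average over all eigenstates [17,18]. In CFT, finite-size corrections are known as short-interval expansions [19]. At low energies, there are general upper bounds on $S$ [20,21]. These results do not determine the crossover for a finite fraction of the system.

In this paper, we prove that almost all low-energy eigenstates of a Fermi gas satisfy

$$
S-S_{\rm gs}=\ell^{d-1}F(\ell/\beta,\ell/L)+o\big(\ell^{d-1}+\ell^d/\beta\big)\tag{1}
$$

for all subsystem sizes up to $\ell=L$. The ETH is not assumed, and it fails for $\ell\sim L$. A crossover function exists nevertheless because, for $d\geq2$, an eigenstate with $\beta\sim L$ still contains about $L^{d-1}$ excitations. We construct $F$, evaluate it for $\ell/L\to0$, and derive the leading deviations from the ETH.

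## II. Crossover function for eigenstates

Consider $\hat H=\sum_k\varepsilon_k\hat n_k$ on a periodic hypercubic lattice with $\mathcal N=L^d$ sites and $d\geq2$. Chains are discussed in Sec. IV. The chemical potential is included in $\varepsilon_k$. We make two assumptions:

(a) The dispersion is $C^2$, the Fermi surface $\partial\Gamma=\{\varepsilon_k=0\}$ is not empty, and $v_k=\nabla\varepsilon_k$ does not vanish on it.

(b) The points of $\partial\Gamma$ where $v_k$ is parallel to an integer vector have zero surface measure.

For analytic dispersions, (b) holds unless a component of $\partial\Gamma$ is flat. The quarter-filled square lattice and the half-filled cubic lattice of Ref. [6] satisfy both assumptions.

Fix a set $\Lambda\subset[0,1)^d$ with volume $|\Lambda|>0$ and a boundary of measure zero. The subsystem is $\mathcal A=\mathbb Z^d\cap\ell\Lambda$ with integer $\ell\leq L$, and $\phi=|\mathcal A|/\mathcal N$ is the subsystem fraction. By eigenstates we mean the occupation-number states $n=\{n_k\}$. The ground state $n^0$ fills the modes with $\varepsilon_k<0$, and $E_n=\sum_k|\varepsilon_k||n_k-n_k^0|$ is the excitation energy.

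Let $|k\rangle$ be the restriction of $e^{ik\cdot x}/\sqrt{\mathcal N}$ to $\mathcal A$, so that $\langle k|k\rangle=\phi$ and $\sum_k|k\rangle\langle k|=1$. The entanglement entropy is [22]

$$
S_n=\operatorname{Tr}h(G_n),\qquad G_n=\sum_kn_k|k\rangle\langle k|,\tag{2}
$$

with $h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$. More generally, we study

$$
\Delta_n[g]=\operatorname{Tr}g(G_n)-\operatorname{Tr}g(G_{n^0}).\tag{3}
$$

A real function $g$ on $[0,1]$ is *admissible* if it is absolutely continuous and $g'\in L^q$ for some $2<q<\infty$. This covers $h$ and all Rényi entropies of index above $1/2$.

In the GCE, the $n_k$ are independent with means $f_k=f(\beta\varepsilon_k)$ and variances $w_k=w(\beta\varepsilon_k)$, where $f(u)=1/(1+e^u)$ and $w=f(1-f)$. We write $\mathbb E$ for this average and set $E=\mathbb E E_n$, $V=\sum_kw_k$, and $\bar G=\mathbb EG_n$. Then $S_{\rm gc}=\operatorname{Tr}h(\bar G)$, and $S_{\rm th}=\sum_kh(f_k)$ is the entropy of the whole system. The relevant scales are

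$$
\tau=\frac\ell\beta,\qquad r=\frac\ell L,\qquad R=\ell^{d-1}(1+\tau),\qquad M=\frac{\mathcal N}{\beta}.\tag{4}
$$

Note that $\phi M\leq R$. A *scaling limit* is any sequence of systems with $\ell,\beta\to\infty$ and $\beta=\mathcal O(L)$. No further condition is placed on $\tau$ or $r$. Let $d\omega=dA_k/[(2\pi)^d|v_k|]$ on $\partial\Gamma$, and let $\rho=\int d\omega$ be the density of states. Lemma 2 below gives the Sommerfeld relations

$$
S_{\rm th}\simeq2\beta E\simeq\tfrac{\pi^2}{3}V\simeq\tfrac{\pi^2}3\rho M.\tag{5}
$$

The crossover function is built from the response to filling a single mode. For $r>0$, take the functions $e_m(x)=r^{d/2}e^{2\pi irm\cdot x}$ in $L^2(\Lambda)$, with $m\in\mathbb Z^d$. Given $u\in\mathbb R$ and $b\in\mathbb R^d$, define the random operator

$$
\mathcal G=\sum_m\eta_m|e_m\rangle\langle e_m|.\tag{6}
$$

The $\eta_m$ are independent. For $m\neq0$, $\eta_m\in\{0,1\}$ has mean $f(u+2\pi r\,b\cdot m)$, and $\eta_0$ is uniform on $[0,1]$. For $r=0$, let $\mathcal G$ be the nonrandom operator $W=1_\Lambda f(u-ib\cdot\nabla)1_\Lambda$. For polynomials $g$, set

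$$
D_g(u,b,r)=\mathbb E\,\langle1_\Lambda|g'(\mathcal G)|1_\Lambda\rangle,\tag{7}
$$

$$
F_g(\tau,r)=\tau\int_0^1\!dt\int_{\partial\Gamma}\!d\omega\int_{\mathbb R}\!du\;u\,w(u)\,D_g\Big(u,\frac{v_k}{t\tau},r\Big).\tag{8}
$$

**Theorem 1.** *Let $g$ be admissible, and let $g_j$ be polynomials with $\|g_j'-g'\|_q\to0$. Then $F_{g_j}/(1+\tau)$ converges uniformly to a continuous function $F_g/(1+\tau)$ on $[0,\infty]\times[0,1]$. For every scaling limit and every $\delta>0$, there is a $c>0$ such that, eventually, at most $e^{(1-c)S_{\rm th}}$ eigenstates with $E_n\leq E$ violate*

$$
\big|\Delta_n[g]-\ell^{d-1}F_g(\tau,r)\big|\leq\delta R.\tag{9}
$$

Every window $E-\Delta E\leq E_n\leq E$ with $\Delta E\geq4/\beta$ contains $e^{(1-o(1))S_{\rm th}}$ eigenstates. This remains true at any fixed particle number within $o(M)$ of the groundstate value (Appendix A). The exceptions are hence an exponentially small fraction of each such window, and Eq. (1) follows with $F=F_h$. The function is universal in the sense of Ref. [6]: the Hamiltonian enters only through the Fermi surface and its velocities.

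For $r>0$, the polynomial approximation can be removed. Changing $\eta_0$ from 0 to 1 is a positive rank-one perturbation. By Krein's trace formula [23], the trace of the resulting change in $g(\mathcal G)$ is $\int g'\xi\,d\nu$, with a spectral shift function $0\leq\xi\leq1$. Hence Eq. (8) holds for every admissible $g$ with

$$
D_g(u,b,r)=r^{-d}\int_0^1d\nu\,g'(\nu)\,\mathbb E\,\xi(\nu).\tag{10}
$$

As an example, take the particle-number variance, $g(\nu)=\nu(1-\nu)$. Equation (7) is then linear in $\mathcal G$. Using $-2\int du\,u\,w(u)f(u+y)=y^2/[4\sinh^2(y/2)]$, one obtains

$$
F_g(\tau,r)=\int_{\partial\Gamma}d\omega\;r^d\!\!\sum_{p\in2\pi r\mathbb Z^d\setminus0}\Big|\int_\Lambda e^{ip\cdot x}dx\Big|^2\frac{|v_k\cdot p|}{e^{|v_k\cdot p|/\tau}-1}.\tag{11}
$$

This is a Planck sum over particle-hole pairs. The term $p=0$ is missing because occupation numbers do not fluctuate in an eigenstate.

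## III. Derivation of the crossover

The proof uses three lemmas, which are established in the appendices. Constants $C$ may change from line to line and do not depend on $\ell$, $L$, $\beta$, or $n$.

**Lemma 1.** *For all $\ell\leq L$, all $\beta>0$, and all occupations $n_k\in[0,1]$,*

$$
|\Delta_n[g]|\leq C_q\,\|g'\|_q\,R\,\big(1+\beta^2E_n/\mathcal N\big).\tag{12}
$$

This is a quantitative form of the momentum coarse graining in Refs. [5,6]. Choosing $\beta^2=\mathcal N/E_n$ shows that *every* eigenstate obeys $|S_n-S_{\rm gs}|\leq C(\ell^{d-1}+\ell^d\sqrt{E_n/\mathcal N})$.

**Lemma 2.** *If $\varphi(k,u)$ is continuous and $|\varphi|\leq Ce^{-|u|/2}$, then, in every scaling limit,*

$$
\frac1M\sum_k\varphi(k,\beta\varepsilon_k)\to\int_{\partial\Gamma}d\omega\int du\,\varphi(k,u).\tag{13}
$$

This requires an argument because, for $\beta\sim L$, the thermal shell is only a few grid spacings thick.

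For a polynomial $g$, define the mean response to filling mode $k$,

$$
D_k=r^{-d}\,\mathbb E\big[\operatorname{Tr}g(G_n)|_{n_k=1}-\operatorname{Tr}g(G_n)|_{n_k=0}\big].\tag{14}
$$

The bracket equals $\int_0^1dn_k\langle k|g'(G_n)|k\rangle$ and is bounded by $\phi\|g'\|_\infty$. In particular, $|D_k|\leq\|g'\|_\infty$.

**Lemma 3.** *For polynomial $g$, the function $D_g$ is bounded and jointly continuous, including at $r=0$. If $\tau\to\tau_*\in(0,\infty]$, $r\to r_*$, $k\to k_*$, and $\beta\varepsilon_k\to u$ in a scaling limit, then $D_k\to D_g(u,v_{k_*}/\tau_*,r_*)$.*

*Proof of Theorem 1.* Let $g$ first be a polynomial. We compute the mean of $\Delta_n[g]$, then show concentration, and finally pass to admissible $g$.

By passing to subsequences, we may assume $\tau\to\tau_*\in[0,\infty]$ and $r\to r_*$. Let $m(t)$ be the GCE mean of $\Delta_n[g]$ at inverse temperature $\beta/t$, and put $u_k=\beta\varepsilon_k/t$. Flipping the excited modes one at a time and using Lemma 2 gives, for fixed $t\in(0,1]$,

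$$
|m(t)|\leq\phi\|g'\|_\infty\sum_kf(|u_k|)\leq\ell^{d-1}\tau\,[Ct+o(1)].\tag{15}
$$

The mean is affine in each $f_k$, with slope $r^dD_k$. Therefore

$$
\frac{m'(t)}{\ell^{d-1}\tau}=\frac1{tM}\sum_ku_k\,w(u_k)\,D_k,\tag{16}
$$

where $D_k$ is evaluated at $\beta/t$.

Suppose $\tau_*>0$. By Lemma 3 and compactness, $D_k-D_g(u_k,v_k/t\tau_*,r_*)\to0$ uniformly over modes with bounded $u_k$. By Lemma 2, the right-hand side of Eq. (16) then converges to the $t$ integrand of Eq. (8). It is uniformly bounded on $[t_0,1]$ for each $t_0>0$, by Eq. (A1). We integrate over this interval, bound $m(t_0)$ by Eq. (15), and let $t_0\to0$. With the continuity of $D_g$, this gives

$$
\mathbb E\,\Delta_n[g]=\ell^{d-1}F_g(\tau,r)+o(R).\tag{17}
$$

If $\tau_*=0$, Eq. (17) holds because both terms are $\mathcal O(\ell^{d-1}\tau)=o(R)$.

Next, reveal the $n_k$ one after another. The increments of the resulting martingale for $\Delta_n[g]$ are $(n_k-f_k)c_k$. Here $c_k$ depends only on earlier modes, and $|c_k|\leq a:=\phi\|g'\|_\infty$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, we have $\mathbb E\,e^{s(\Delta_n-\mathbb E\Delta_n)/a}\leq e^{s^2V}$ for $|s|\leq1$. Using $R\geq\phi M$ and Eq. (5), a small fixed $s>0$ yields

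$$
\operatorname{Prob}\Big(|\Delta_n-\mathbb E\Delta_n|>\frac{\delta R}2\Big)\leq2\exp\Big(s^2V-\frac{s\delta M}{2\|g'\|_\infty}\Big)\leq e^{-cS_{\rm th}}.\tag{18}
$$

Each eigenstate with $E_n\leq E$ has GCE probability $e^{-\beta E_n}/Z\geq e^{-S_{\rm th}}$. So at most $e^{(1-c)S_{\rm th}}$ of them lie in this event. This proves the theorem for polynomials.

Every point with $0<\tau<\infty$ and $0\leq r\leq1$ is reached in some scaling limit. Equations (5), (12), and (17) thus give $|F_g|\leq C\|g'\|_q(1+\tau)$ for all polynomials. As $F_g$ is linear in $g$, the asserted uniform convergence follows. By Lemma 1, replacing an admissible $g$ by $g_j$ changes $\Delta_n$ by at most $C\|g'-g_j'\|_qR$, simultaneously for all states with $E_n\leq E$. The same bound holds for the GCE mean. Taking $j$ large extends Eqs. (9) and (17) to $g$. ∎

The theorem also covers Landau Hamiltonians

$$
\hat H+\frac1{2\mathcal N}\sum_{k,k'}U(k,k')\,(\hat n_k-n_k^0)(\hat n_{k'}-n_{k'}^0)\tag{19}
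$$

with a real, continuous, positive semidefinite kernel $U$. The states $n$ remain eigenstates and their energies can only increase, so the bound on the exceptions persists. Appendix A shows that $e^{(1-o(1))S_{\rm th}}$ eigenstates remain below $E$. Almost all of them obey Eq. (1) with the same $F$.

## IV. Small subsystems and critical 1d systems

We now evaluate $F(\tau,0)$ for convex $\Lambda$. The operator $W$ acts separately on each chord of $\Lambda$ parallel to $b$. It is diagonalized by the map familiar from thermal entanglement Hamiltonians [24,25].

Write a chord as $|x|<\lambda/2$, and abbreviate $|b|$ by $b$. The representation

$$
f(y)=\frac12-\int_0^\infty dt\,\frac{\sin yt}{\sinh\pi t}\tag{20}
$$

shows that $f(-ib\partial_x)-\frac12$ has the principal-value kernel $1/[2ib\sinh(\pi(x_1-x_2)/b)]$. Put $z=\pi\lambda/b$ and $\theta=\tanh(z/2)$. Parametrize the chord by $y\in\mathbb R$ through

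$$
\tanh(\pi x/b)=\theta\tanh\pi y.\tag{21}
$$

Differentiation and the subtraction formula for $\tanh$ give

$$
\frac{x'(y)}b=\frac{\cosh z-\cosh(2\pi x/b)}{\sinh z},\qquad
\frac{\sqrt{x'(y_1)x'(y_2)}}{b\sinh[\pi(x_1-x_2)/b]}=\frac1{\sinh\pi(y_1-y_2)}.
$$

The shift $u$ is removed by the phase $e^{iux/b}$. On each chord, $W$ is therefore unitarily equivalent to $f(\hat\kappa)$, with $\hat\kappa=-i\partial_y$ on $L^2(\mathbb R)$. The constant function becomes

$$
\psi_u(y)=\sqrt{x'(y)}\;e^{iux(y)/b}.\tag{22}
$$

Since $h'(f(\kappa))=\kappa$, the chord contributes to Eq. (7) the amount

$$
\langle\psi_u|\hat\kappa|\psi_u\rangle=\frac ub\int x'\,dx=u\lambda\Big(\coth z-\frac1z\Big).\tag{23}
$$

To justify inserting $h$ directly, take for $g_j$ its Taylor polynomials at $\nu=1/2$. They satisfy $|g_j'|\leq|h'|$ and $g_j'\to h'$ on $(0,1)$. Since also $|\psi_u'|\leq(|u|+\pi)|\psi_u|$, dominated convergence applies in Eq. (8).

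We have $\int u^2w\,du=\pi^2/3$, and $\coth z-1/z$ is the derivative of $\ln(\sinh z/z)$. Each chord meets $\partial\Lambda$ twice. Performing the $u$ and $t$ integrals gives

$$
F(\tau,0)=\frac1{12}\int_{\partial\Lambda}\int_{\partial\Gamma}\frac{dA_x\,dA_k}{(2\pi)^{d-1}}\,|\mathbf n_x\cdot\mathbf n_k|\,\ln\frac{\sinh z_{x,k}}{z_{x,k}},\qquad z_{x,k}=\frac{\pi\tau\lambda_{x,k}}{|v_k|}.\tag{24}
$$

Here $\mathbf n_x$ and $\mathbf n_k$ are the unit normals, and $\lambda_{x,k}$ is the length of the chord through $x$ along $\mathbf n_k$. This is the temperature-dependent part of the formula conjectured in Eq. (9) of Ref. [6]. By continuity of $F/(1+\tau)$, it describes almost all eigenstates whenever $\ell/L\to0$, however slowly.

Assumption (b) is needed only for Lemma 2, and only when $\beta/L$ does not tend to zero. The proof therefore also applies to chains with $L/\beta\to\infty$, with $F_g/(1+\tau)$ evaluated at the limit of $(\tau,r)$. For an interval with $\ell/L\to0$ and two Fermi points of speed $v$, it gives the CFT form $\frac13\ln(\sinh z/z)$ with $z=\pi\ell/\beta v$. If $L/\beta$ stays bounded in a chain, only boundedly many states lie below $E$. Self-averaging with both $\tau$ and $r$ finite is thus specific to $d\geq2$.

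## V. Deviations from the ETH

The error of the thermal prediction is measured by $\chi=S_{\rm gc}-\mathbb ES_n$, the Holevo information studied for CFTs in Ref. [19]. By Eqs. (9) and (17), almost all eigenstates have $S_{\rm gc}-S_n=\chi+o(R)$.

**Theorem 2.** *In every scaling limit,*

$$
\Big[\frac6{\pi^2}-o(1)\Big]\phi^2S_{\rm th}\leq\chi\leq C\phi^{1/4}R.\tag{25}
$$

*In particular, for $\tau$ bounded away from zero, typical eigenstates satisfy $S_n=S_{\rm gc}+o(R)$ if and only if $\ell/L\to0$.*

*For convex $\Lambda$, take the scaling limit at fixed $\tau\in(0,\infty)$ and $r>0$, and then let $r\to0$. In this order,*

$$
\frac{\chi}{\phi^2S_{\rm th}}\to\Psi(\tau)=\frac3{\pi^2\rho}\int_{\partial\Gamma}\!d\omega\int\! du\,w(u)\int_0^\infty\!ds\,K(u,v_k/\tau,s)^2,\tag{26}
$$

*where $K(u,b,s)=|\Lambda|^{-1}\langle1_\Lambda|(W+s)^{-1}|1_\Lambda\rangle$. The function $\Psi$ is finite, and $\Psi(\tau)\to1$ for $\tau\to0$.*

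The function $K$ is explicit. Up to the factor $|\Lambda|^{-1}$, it is the integral of $\langle\psi_u|(f(\hat\kappa)+s)^{-1}|\psi_u\rangle$ over all chords, with $\psi_u$ from Eq. (22). The extensive thermal entropy of $\mathcal A$ is $\phi S_{\rm th}$, so the relative deviation is $\Psi(\tau)\phi$.

*Proof of Eq. (25).* The fluctuation $Y=G_n-\bar G$ has $\mathbb E\operatorname{Tr}Y^2=\phi^2V$. The function $h(\nu)+2\nu^2$ is concave, and so is its trace as a function of Hermitian matrices. Jensen's inequality gives $\chi\geq2\phi^2V$, and Eq. (5) gives the lower bound. This step is a finite-temperature version of the second-moment argument in Ref. [17]. For $\tau$ bounded away from zero, the bound is at least a constant times $\phi R$.

For the upper bound, let $g'=h'$ on $[\delta,1-\delta]$, continued by constants outside. Then $g+\nu^2/\delta$ is convex and $\|g'-h'\|_3\leq C\delta^{1/3}$. Apply Jensen's inequality to $g$, and Lemma 1 to $h-g$ with the occupations $n_k$ and $f_k$. This gives $\chi\leq\phi^2V/\delta+C\delta^{1/3}R$. Choose $\delta=\phi^{3/4}/2$. ∎

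The remaining statements are proved in Appendix D.

## VI. The volume-law regime

For $\tau\to\infty$ at fixed $r>0$, Theorem 1 gives $S_n-S_{\rm gs}\simeq\vartheta\,\phi S_{\rm th}$, with a coefficient $\vartheta$ that would be one under the ETH. In this section, $\phi$ denotes the limiting fraction $r^d|\Lambda|$.

**Theorem 3.** *The coefficient $\vartheta$ is independent of the dispersion relation. For every shape,*

$$
\frac{12\ln2}{\pi^2}(1-\phi)\leq\vartheta\leq1-\frac6{\pi^2}\phi.\tag{27}
$$

*For $\phi\leq1/2$, with an absolute constant in the error term,*

$$
\vartheta=1-\frac3{\pi^2}\,\phi\ln\frac1\phi+\mathcal O(\phi).\tag{28}
$$

The proof is in Appendix E. The logarithm comes from the tails of the Fermi-Dirac distribution. Each mode with $\phi\ll w_k$ lowers the entropy by the same amount $\phi^2/2$, and there are about $2\rho M\ln(1/\phi)$ such modes. The average over all eigenstates [17,18] has $f_k=1/2$ throughout and hence no logarithm.

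## VII. Discussion

The entanglement of almost all low-energy eigenstates of a Fermi gas is governed by one function of $\ell/\beta$ and $\ell/L$. The thermal crossover function of Ref. [6] is its boundary value at $\ell/L=0$. Away from that boundary, the entropy is still self-averaging and universal, but it lies below the GCE value by an amount of the same order as the crossover itself. Equations (26) and (28) quantify this effect, which matters when eigenstates of finite systems are compared with thermal predictions.

The results take the groundstate entropy of the same finite system as their reference. For $r>0$, the entropy function $F$ is given by Eqs. (8) and (10), and we have no elementary expression for it. The proofs do not cover superpositions of degenerate occupation-number states or van Hove points on the Fermi surface. Interactions are included only in the diagonal form (19). For generic interactions, which mix these states, the crossover remains a conjecture.

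## Appendix A: Counting modes and eigenstates

*Proof of Lemma 2.* By assumption (a), the set $\{|\varepsilon_k|\leq y\}$ has volume at most $Cy$. Attaching a grid cell to each wave vector and using $\beta=\mathcal O(L)$ gives

$$
\#\{k:\beta|\varepsilon_k|\leq y\}\leq CM(y+1).\tag{A1}
$$

It therefore suffices to treat compactly supported $\varphi$. Pass to a subsequence on which $\beta/L\to a$ and the measures $M^{-1}\sum_k\delta_{(k,\beta\varepsilon_k)}$ converge vaguely to a measure $\Omega$ on $\partial\Gamma\times\mathbb R$. Uniformly in $k$ and in bounded $y\in\mathbb R^d$,

$$
\beta\varepsilon_{k+2\pi y/L}=\beta\varepsilon_k+2\pi a\,v_k\cdot y+o(1).\tag{A2}
$$

Evaluate the limit of $\beta(2\pi)^{-d}\int d^dk\,\varphi(k,\beta\varepsilon_k)$ in two ways, by the coarea formula and by splitting into grid cells. This yields

$$
\int d\omega\,du\,\varphi=\int d\Omega\,\bar\varphi,\qquad\bar\varphi(k,u)=\int_{[0,1]^d}dy\,\varphi(k,u+2\pi a\,v_k\cdot y).\tag{A3}
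$$

For $a=0$, we are done. For $a>0$, Eq. (A3) shows that $\Omega(Z\times\mathbb R)=0$ for every set $Z\subset\partial\Gamma$ of zero surface measure.

The momentum grid is invariant under shifts by $2\pi m/L$ with $m\in\mathbb Z^d$. By Eq. (A2), $\Omega$ is then invariant under $u\to u+2\pi a\,v_k\cdot m$. These shifts form a dense subgroup of $\mathbb R$ unless $v_k$ is parallel to an integer vector. By assumption (b), the conditional measure of $\Omega$ at almost every $k$ is thus a multiple of Lebesgue measure. Hence $\int d\Omega\,\bar\varphi=\int d\Omega\,\varphi$, and Eq. (A3) identifies $\Omega$. ∎

*Energy windows.* There are at most $e^{S_{\rm th}}$ states below $E$, since each has GCE probability at least $e^{-S_{\rm th}}$. For the lower bound, note that $\beta E_n$ and the particle number have variances $\mathcal O(M)$. The mean particle number differs from its groundstate value by $o(M)$, by Lemma 2 and the oddness of $f(u)-1_{u<0}$. The jump at $u=0$ is harmless because it lies on a null set of the limit measure.

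By Chebyshev's inequality, three properties hold with probability tending to one:

- $\beta|E_n-E|=o(M)$.
- The particle number is within $o(M)$ of the prescribed value.
- Each of the shells $1<\pm\beta\varepsilon_k<2$ has at least $cM$ filled and $cM$ empty modes.

Each such state has probability $e^{-S_{\rm th}+o(M)}$, so there are $e^{S_{\rm th}-o(M)}$ of them. Flipping $o(M)$ modes in the shells fixes the particle number. Moving a particle between the shells changes $\beta E_n$ by an amount between 2 and 4, in either direction. After $o(M)$ moves, the state lies in $[E-4/\beta,E]$. The shells contain $\mathcal O(M)$ modes, so each final state has at most $e^{o(M)}$ preimages. This proves the count stated after Theorem 1.

*Landau Hamiltonians.* Use the free GCE at inverse temperature $(1+\delta)\beta$. The signed measures $M^{-1}\sum_k(f_k-n_k^0)\delta_k$ have bounded variation and, by the same oddness, tend weakly to zero. The mean interaction energy in Eq. (19) is therefore $[o(M^2)+\mathcal O(M)]/\mathcal N=o(E)$. By the Markov and Chebyshev inequalities, typical states of this ensemble have total excitation energy below $E$. Their number is $\exp[S_{\rm th}/(1+\delta)-o(M)]$, and $\delta>0$ is arbitrary.

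## Appendix B: A bound for every eigenstate

To prove Lemma 1, put $\gamma=1-1/q>1/2$. Consider a positive rank-one perturbation of trace $\mu$ that keeps the spectrum in $[0,1]$. By interlacing, the eigenvalues sweep out disjoint intervals of total length $\mu$. By Hölder's inequality, $\operatorname{Tr}g$ changes by at most $\|g'\|_q\mu^\gamma$. This way of bounding spectral shifts is due to Combes, Hislop, and Nakamura [26].

Write $G_n=G_{n^0}-X_-+X_+$, where $X_-$ and $X_+$ collect the holes and the particles. Subtract the spectral components of $X_-$ one at a time, and then add those of $X_+$. All intermediate matrices lie between 0 and 1, so

$$
|\Delta_n[g]|\leq\|g'\|_q\big(\operatorname{Tr}X_+^\gamma+\operatorname{Tr}X_-^\gamma\big).\tag{B1}
$$

Let $X=\sum_ka_k|k\rangle\langle k|$ be either of $X_\pm$. Then $0\leq a_k\leq1$ and $\sum_k a_k|\varepsilon_k|\leq E_n$. Divide the Brillouin zone into $\ell^d$ cubes $c$ of side $2\pi/\ell$, with centers $k_c$. Let $X_c$ be the part of $X$ with $k\in c$. Its trace satisfies $t_c\leq\phi(L/\ell+1)^d\leq2^d$.

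We have $X_c=BB^\dagger$ with $B_{xk}=\sqrt{a_k/\mathcal N}\,e^{ik\cdot x}$. Expand $e^{i(k-k_c)\cdot x}$ in monomials $(x/\ell)^j$ with multi-indices $j$. This writes $B$ as a sum of rank-one matrices with norms at most $\sqrt{t_c}\,\pi^{|j|}/j!$. The trace norm of $B$ is thus at most $e^{\pi d}\sqrt{t_c}$. Since $2\gamma>1$, it follows that $\operatorname{Tr}X_c^\gamma\leq\|B\|_1^{2\gamma}\leq Ct_c^\gamma$. The functional $\operatorname{Tr}X^\gamma$ is subadditive on positive matrices [27], so

$$
\operatorname{Tr}X^\gamma\leq C\sum_ct_c^\gamma.\tag{B2}
$$

Put $y_c=\beta\inf_{k\in c}|\varepsilon_k|$. For $y\geq1$, the number of cubes with $y_c\leq y$ is at most $C\ell^d(y/\beta+1/\ell)\leq CRy$. Cubes with $y_c\leq1$ hence contribute at most $CR$.

For the other cubes, use $t_c^\gamma\leq t_cy_c+y_c^{1-q}$. The first terms sum to at most $\phi\beta E_n\leq R\beta^2E_n/\mathcal N$. Grouping the second terms by $2^j<y_c\leq2^{j+1}$ bounds their sum by $CR\sum_{j\geq0}2^{j(2-q)}$, which converges for $q>2$. This proves Eq. (12). ∎

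## Appendix C: Response to a single mode

To prove Lemma 3, write $D_k=r^{-d}\mathbb E\langle k|g'(G_n)|k\rangle$, where $n_k$ is now uniform on $[0,1]$. It suffices to take $g'(\nu)=\nu^j$. With $b=v_{k_*}/\tau_*$, we have

$$
f_{k+p/\ell}\to f(u+b\cdot p)\tag{C1}
$$

locally uniformly in $p$.

*Case $r_*>0$.* Label the modes as $k_m=k+2\pi m/L$, with integer $m\in(-L/2,L/2]^d$. The Gram matrix $Q_{mm'}=\langle k_m|k_{m'}\rangle$ represents multiplication by the indicator of $\mathcal A$. Extended by zero, it is an orthogonal projection on $\ell^2(\mathbb Z^d)$. Its entries are Riemann sums that converge to $\langle e_m|e_{m'}\rangle$, which is again the matrix of a projection. Projections that converge weakly to a projection converge strongly.

Use the same uniform variable for $n_k$ and $\eta_0$. For $m\neq0$, realize $n_{k_m}$ as the indicator of $U_m<f_{k_m}$, with independent uniform variables $U_m$. By Eq. (C1), the diagonal operator $n$ converges strongly to $\eta$, almost surely. All these operators are contractions, so

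$$
\langle k|G_n^j|k\rangle=[Q(nQ)^j]_{00}\to\langle e_0|\mathcal G^j|e_0\rangle.
$$

Bounded convergence gives the claim.

*Case $r_*=0$.* Resetting $n_k$ to its GCE distribution changes $G_n$ by at most $\phi\to0$ in norm. For every nonrandom vector $\psi$,

$$
\mathbb E\|(G_n-\bar G)\psi\|^2=\phi\sum_{k'}w_{k'}|\langle k'|\psi\rangle|^2\leq\tfrac14\phi\|\psi\|^2.\tag{C2}
$$

The identity $G_n^j-\bar G^j=\sum_{i<j}G_n^{j-1-i}(G_n-\bar G)\bar G^i$ and $\|r^{-d/2}|k\rangle\|\leq1$ allow us to replace $G_n$ by $\bar G$, with error $\mathcal O(\sqrt\phi)$.

Remove the phase $e^{ik\cdot x}$, and identify lattice functions isometrically with step functions of mesh $1/\ell$ on the unit cube. Then $r^{-d/2}|k\rangle\to1_\Lambda$ in $L^2$, and the projection onto $\mathcal A$ converges strongly to multiplication by $1_\Lambda$.

Let $\psi$ be smooth and supported inside the cube. The thermal Green's function maps its lattice samples to

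$$
r^d\sum_pf_{k+p/\ell}\,\hat\psi_\ell(p)\,e^{ip\cdot x},\qquad\hat\psi_\ell(p)=\ell^{-d}\sum_{y\in\mathbb Z^d/\ell}\psi(y)e^{-ip\cdot y},
$$

where $p\in2\pi r\mathbb Z^d\cap(-\pi\ell,\pi\ell]^d$. Summation by parts gives $|\hat\psi_\ell(p)|\leq C(1+|p|)^{-d-1}$. By Eq. (C1), this Riemann sum converges to $f(u-ib\cdot\nabla)\psi$, uniformly on the cube. Such $\psi$ are dense and all operators are contractions. Hence $\bar G\to W$ strongly, which gives the claim.

The same two arguments apply directly to the operator (6), since $\sum_m|e_m\rangle\langle e_m|=1$ and $\|e_m\|^2=r^d|\Lambda|$. They give the joint continuity of $D_g$. Finally, $|D_g|\leq\|g'\|_\infty$ by Eq. (7). ∎

## Appendix D: Leading deviation in the crossover regime

Appendix C also applies with the nonrandom occupations $f_k$. The limit operator is then

$$
W_r=\sum_mf(u+2\pi r\,b\cdot m)|e_m\rangle\langle e_m|.
$$

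Repeating the derivation of Eq. (17) shows that $(S_{\rm gc}-S_{\rm gs})/R$ converges at fixed $\tau$ and $r$. So the inner limit in Theorem 2 exists. In the following, constants may depend on $\tau$.

*Comparison with $W$.* By Eq. (20), $W_r$ and $W$ are the same superposition of translations by $\pm tb$, compressed to $\Lambda$. The translations act on a torus of side $1/r$ and on $\mathbb R^d$, respectively. Their compressions agree for $t|b|<1/r-1$. For $r\leq1/2$, uniformly in $u$ and in $b=v_k/\tau$, this gives

$$
\|W_r-W\|\leq Ce^{-c/r}.\tag{D1}
$$

*Integrability.* The parameters $\theta$ of all chords are bounded away from one. Choose $a\in(1/2,1)$ and $\theta_1<1$ such that $\theta\tan(\pi a/2)\leq\theta_1$ for all of them. In the strip $|\operatorname{Im}y|\leq a/2$, the variable $\zeta=\theta\tanh\pi y$ obeys $|\zeta|\leq\theta_1$. Thus $\psi_u$ is analytic there, with

$$
x'=\frac{b\theta}{(1-\zeta^2)\cosh^2\pi y},\qquad\frac{2|\operatorname{Im}x|}{b}\leq a_1:=\frac2\pi\arctan\theta_1<\frac12.
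$$

Shifting the contour in the Fourier integral and using $b\theta\leq\pi\lambda/2$ gives

$$
\langle\psi_u|e^{a\hat\kappa}|\psi_u\rangle=\int dy\,|\psi_u(y-ia/2)|^2\leq C\lambda\,e^{a_1|u|}.
$$

Since $(f(\kappa)+s)^{-1}\leq s^{a-1}(1+e^{a\kappa})$, we obtain

$$
K(u,b,s)\leq\min\big(Cs^{a-1}e^{a_1|u|},\,1/s\big).\tag{D2}
$$

This makes $wK^2$ integrable in $u$ and $s$, uniformly for bounded $\tau$. In particular, $\Psi$ is finite.

*Resolvent estimates.* We use $-\nu\ln\nu=\int_0^\infty ds\,[\nu/(\nu+s)-\nu/(1+s)]$. This half of $h$ contributes $\int_0^\infty J(s)\,ds$ to $\chi$, where

$$
J(s)=\operatorname{Tr}\frac{\bar G}{\bar G+s}-\mathbb E\operatorname{Tr}\frac{G_n}{G_n+s}\geq0.
$$

Put $B=(\bar G+s)^{-1}$ and $K_k=\langle k|B|k\rangle/\phi$. Conditioned on $n_k=1$, the mean of $G_n$ is $\bar G+(1-f_k)|k\rangle\langle k|$. Operator convexity of the inverse and the rank-one resolvent formula give

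$$
\mathbb E\operatorname{Tr}\frac{G_n}{G_n+s}\geq\sum_k\frac{f_k\,\phi K_k}{1+(1-f_k)\phi K_k}.
$$

Subtracting this from $\operatorname{Tr}\bar GB=\sum_kf_k\phi K_k$ yields

$$
J(s)\leq\phi^2\sum_kw_kK_k^2.\tag{D3}
$$

For the exact leading term, we need the fourth moment of $Y=G_n-\bar G$. Only coinciding indices and the three pairings contribute. Using $|\langle k|k'\rangle|\leq\phi$ and $\sum_{k'}|\langle k|k'\rangle|^2=\phi$, one finds

$$
\mathbb E\operatorname{Tr}Y^4\leq\phi^4V+3\phi^3V\max_kw_k.\tag{D4}
$$

Now expand $J=s\,\mathbb E\operatorname{Tr}[(G_n+s)^{-1}-B]$ in $Y$. The first order vanishes. The third order is bounded by $\phi^3V/s^3$, and the fourth-order remainder by $s^{-4}\mathbb E\operatorname{Tr}Y^4$. Uniformly for $s$ in compact subsets of $(0,\infty)$, the second order thus gives

$$
J(s)=-\phi^2\sum_kw_k\,sK_k\,\partial_sK_k+\mathcal O(\phi^3M).\tag{D5}
$$

*Taking the limits.* By Appendix C and polynomial approximation, $K_k$ and $\partial_sK_k$ converge at fixed $r$ to the corresponding quantities for $W_r$. Lemma 2 turns the sums over $k$ into integrals. For $s\geq\phi^4$, Eq. (D1) lets us replace $W_r$ by $W$, with an error that vanishes as $r\to0$.

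Split $(\phi^2M)^{-1}\int J\,ds$ at $\phi^4$, $\delta$, and $1/\delta$:

- For $s<\phi^4$, the integral is a difference of traces of $g(\nu)=\nu\ln(1+\phi^4/\nu)$, which has $\|g'\|_3\leq C\phi^{4/3}$. By Lemma 1, it contributes $\mathcal O(\phi^{1/3})$.
- For $\phi^4<s<\delta$, Eqs. (D2) and (D3) bound the limiting contribution by $C\delta^{2a-1}$.
- For $s>1/\delta$, Eq. (D3) and $K_k\leq1/s$ give $\mathcal O(\delta)$.
- On the remaining interval, Eq. (D5) applies.

Let $r\to0$ and then $\delta\to0$. Integration by parts gives $-\int sK\partial_sK\,ds=\frac12\int K^2ds$, where the boundary terms vanish by Eq. (D2).

The other half of $h$ corresponds to $\varepsilon_k\to-\varepsilon_k$. It contributes the same amount, because complex conjugation shows that $K$ is even in $b$. With Eq. (5), this proves Eq. (26).

For $\tau\to0$, the function $\psi_u$ tends to $\sqrt{\pi\lambda/2}/\cosh\pi y$ in $L^2$. Its momentum density is $\lambda w(\kappa)$, so $f(\kappa)$ becomes uniformly distributed on $[0,1]$. Hence $K\to\ln(1+1/s)$. Since $\int_0^\infty\ln^2(1+1/s)\,ds=\pi^2/3$, dominated convergence gives $\Psi\to1$. ∎

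## Appendix E: The volume-law coefficient

For $r>0$, Eq. (10) shows that $D_h$ is a uniform limit of the bounded continuous functions $D_{g_j}$. Equation (8) therefore gives $F/\tau\to\rho\int du\,u\,w\,D_h(u,0,r)$ for $\tau\to\infty$.

At $b=0$, all modes are filled with the same probability $f$. For this distribution on the finite lattice, the derivative of $\mathbb ES_n/|\mathcal A|$ with respect to $f$ is $\ell^dD_k/|\mathcal A|$, independently of $k$. By Appendix C, it converges to $D_h(u,0,r)/|\Lambda|$ for $f=f(u)$. The passage from polynomials to $h$ is uniform here, since interlacing gives $|D_k|\leq r^{-d}\|g'\|_1$.

Consequently, $\sigma(f)=\lim\mathbb ES_n/|\mathcal A|$ exists and has this derivative. It satisfies $0\leq\sigma\leq h$. Integration by parts yields

$$
\vartheta=\frac3{\pi^2}\int du\,\sigma(f(u))=1-\frac3{\pi^2}\int_0^1df\,\frac{h(f)-\sigma(f)}{f(1-f)},\tag{E1}
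$$

which does not involve the dispersion.

Let $\langle\cdot\rangle$ denote the average over the eigenvalues $\nu$ of $G_n$ and over $n$. By $\mathbb E\operatorname{Tr}Y^2=\phi^2V$ and Eq. (D4),

$$
\langle\nu\rangle=f,\qquad\langle(\nu-f)^2\rangle=\phi f(1-f),\qquad\langle(\nu-f)^4\rangle\leq\phi^3f+3\phi^2f^2.\tag{E2}
$$

The deficit $h(f)-\sigma(f)$ is the limit of $\langle I\rangle$, where

$$
I=\nu\ln\frac\nu f+(1-\nu)\ln\frac{1-\nu}{1-f}.
$$

The elementary bounds $h(\nu)\geq4\ln2\;\nu(1-\nu)$ and $I\geq2(\nu-f)^2$ now give Eq. (27).

For Eq. (28), particle-hole symmetry lets us take $f\leq1/2$. There,

$$
\Big|I-\frac{(\nu-f)^2}{2f(1-f)}\Big|\leq C\,\frac{|\nu-f|^3}{f^2}.
$$

For $|\nu-f|\leq f/2$, this is Taylor's theorem. Otherwise, it follows from $0\leq I\leq(\nu-f)^2/[f(1-f)]$. Equation (E2) and the Cauchy-Schwarz inequality then give

$$
\langle I\rangle=\frac\phi2+\mathcal O\big(\phi^{3/2}f^{-1/2}\big)\qquad\text{for }\phi\leq f\leq\tfrac12.
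$$

This range contributes $\frac\phi2\ln\frac1\phi+\mathcal O(\phi)$ to the last integral in Eq. (E1).

For $f<\phi$, apply Jensen's inequality to the two logarithms in $I$, with the weights $\nu/f$ and $(1-\nu)/(1-f)$. This gives $\langle I\rangle\leq f\ln(1+\phi/f)+\phi f$, which contributes $\mathcal O(\phi)$. Adding the equal contribution from $f\geq1/2$ proves Eq. (28). ∎
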